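# A short proof of non-vanishing modulo primes for twisted Bianchi $L$-values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwon proved that central $L$-values of a weight two eigenform over an imaginary quadratic field, twisted by characters of $\mathfrak l$-power conductor, are often non-zero modulo each prime in a set of positive density. We give a short proof that uses no functional equation, no exponential sum estimate and no bound towards the Ramanujan conjecture. The main step is an argument with $2\times2$ matrices and Dirichlet's theorem on primes. The proof also removes Kwon's restriction on the level and the unit conjugates in his conclusion.

## 1. The theorem

Let $F\subset\mathbb C$ be an imaginary quadratic field with ring of integers $\mathcal O$, class number $h$ and $w=\#\mathcal O^\times$. Its different is $\mathfrak d=(\delta)$, where $\delta$ is a square root of the discriminant. Let $\ell>3$ be a prime that splits in $F$ and does not divide $h$, and fix $\mathfrak l\mid\ell$. We also view $F$ inside $F_{\mathfrak l}=\mathbb Q_\ell$. We write $\mathbf N$ for the norm of an ideal and $\mathbf e(z)=\exp(2\pi\sqrt{-1}\,z)$. A *progression* is a set $n_0+d\,\mathbb Z_{\ge0}$ with integers $n_0,d\geq1$.

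For $n\ge1$, the ray class group $C_n$ modulo $\mathfrak l^n$ fits into an exact sequence
$$1\to\mathcal O^\times\to(\mathbb Z/\ell^n)^\times\xrightarrow{\ u\mapsto\langle u\rangle\ }C_n\to \mathrm{Cl}_F\to1. \tag{1}$$
We use the idelic convention, so a principal ideal $(\alpha)$ prime to $\mathfrak l$ has class $\langle\alpha\rangle^{-1}$. Since $\ell\nmid h$,
$$C_n=\Delta\times(1+\ell\mathbb Z_\ell)/(1+\ell^n\mathbb Z_\ell),$$
where $\Delta\cong C_1$ has order prime to $\ell$. For $n\ge2$, let $X_n$ be the set of characters of $\ell$-power order and conductor $\mathfrak l^n$. These are the characters trivial on $\Delta$ and faithful on the second factor.

Let $f$ be a cuspidal Hecke eigenform on $\mathrm{GL}_2$ over $F$ of weight $(2,2)$, level $\mathfrak N$ and any finite-order central character, normalized by $a_f(\mathcal O)=1$. Let $\Omega_f$ be Hida's period. For $\xi$ of conductor $\mathfrak l^n$, put $L(s,f\otimes\xi)=\sum_{\mathfrak a}a_f(\mathfrak a)\xi(\mathfrak a)\mathbf N\mathfrak a^{-s}$ and, as in [5],
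$$G(\xi)=\xi(\mathfrak d)^{-1}\!\!\sum_{u\in(\mathbb Z/\ell^n)^\times}\!\!\xi\langle u\rangle\,\mathbf e(u/\ell^n),\qquad L_f(\xi)=\frac{w\,\mathbf N\mathfrak d}{16\pi^2}\cdot\frac{G(\xi)L(1,f\otimes\xi)}{\Omega_f}.$$

**Theorem.** *There is a number field $L$ with the following property. Given $0<\rho<1$ and a progression $\mathfrak V_0$, there are a set $\mathcal P$ of primes of $L$ of density greater than $\rho$ and a progression $\mathfrak V\subset\mathfrak V_0$ such that the following holds.*

*Let $\mathfrak P$ be a prime of $\overline{\mathbb Z}$ above a member of $\mathcal P$, let $n\in\mathfrak V$, and let $\phi\in X_n$. Then the numbers $L_f(\phi\psi)$, $\psi\in\widehat\Delta$, are algebraic and $\mathfrak P$-integral, and for some $\psi\in\widehat\Delta$,*
$$L_f(\phi\psi)\not\equiv0\pmod{\mathfrak P}.$$

Other conventions for the Gauss sum change $L_f(\xi)$ by a unit away from $\ell$. Rescaling $\Omega_f$ by an algebraic number affects only finitely many primes. Neither change affects the theorem.

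### Previous results

For $h=1$, Namikawa [8] proved that some finite-order twist is non-zero modulo a given prime, under mild hypotheses. For the family above, the best previous result is Kwon's [5, Theorem A]. It assumes $\mathfrak N=\mathfrak l^e$ with $e>0$. For a positive-density set $\mathcal P$ and some progression $\mathfrak V$, it gives
$$L_f(\phi^\varepsilon\psi)\not\equiv0\pmod{\mathfrak P}\quad\text{for some }\psi\in\widehat\Delta\text{ and }\varepsilon\in\mathcal O^\times,$$
where $\phi^\varepsilon$ is a Galois conjugate of $\phi$ and $\phi^1=\phi$. Kwon also observes that the density can be taken close to $1$.

His proof follows Kim–Sun [3]; see also [4]. It constructs integral parabolic homology classes and proves that they span a submodule of full rank. This uses Atkin–Lehner operators, an approximate functional equation, Kloosterman sum estimates, the Blomer–Brumley bound, integral parabolic duality and the Hecke action on the boundary. Non-vanishing in $\mathbb C$ for all sufficiently ramified $\phi$ is known when $\mathfrak l\nmid\mathfrak N$, by the same analytic method (Kwon–Sun [6], Xu [12]). We use none of these results.

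### What is new

Our theorem contains Kwon's, with $\varepsilon=1$. In addition, the level is arbitrary and $\mathfrak V$ can be placed inside any given progression.

The main novelty is Proposition 1, which replaces both the analytic estimates and the full-rank theorem. Modular symbols of the form $[a/(cq^k)]$ are periodic in $k$. If all the relevant symbols vanished, these sequences would have a common period. The cusp form would then be invariant under a dilation, which is impossible.

Some ideas are borrowed, although everything needed from them is proved below. The periodicity is the mechanism of the "vertical persistence" theorem in [5]. Averaging over Galois conjugates goes back to Washington [11] and Rohrlich [9], and is used in [3, 5]. Comparing the orders of one element modulo two well-chosen primes is adapted from Serre's work on the congruence subgroup problem [10].

## 2. Standard facts

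We use Chebotarev's theorem, and Dirichlet's theorem in the following form: every invertible residue class modulo a non-zero ideal of $\mathcal O$ contains a prime element [7, VII, §13]. The other inputs are the following basic facts on cusp forms.

### Modular symbols

The group $\mathrm{GL}_2(F)$ acts by isometries on hyperbolic space $\mathbb H=\{(z,t):z\in\mathbb C,\ t>0\}$, and it acts on the cusps $\mathbb P^1(F)$. The affine map $x\mapsto ax+b$ acts by $(z,t)\mapsto(az+b,|a|t)$. For an integer $N\ge1$, let $\Gamma(N)\subset\mathrm{SL}_2(\mathcal O)$ be the principal congruence subgroup.

Let $\mathcal S$ be the space of closed and coclosed complex $1$-forms $\omega$ on $\mathbb H$ that are invariant under some $\Gamma(N)$ and are cuspidal. Cuspidal means that, for every $g\in\mathrm{GL}_2(F)$, the pointwise norm of $g^*\omega$ decays faster than any power of $t$ as $t\to\infty$, uniformly in $z$. The space $\mathcal S$ is stable under pullback by $\mathrm{GL}_2(F)$.

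A primitive $H$ of $\omega\in\mathcal S$ has a limit at each cusp along geodesics. Put
$$[x]_\omega=\int_x^\infty\omega=H(\infty)-H(x)\qquad(x\in\mathbb P^1(F)).$$
Then $[x]_{g^*\omega}=[gx]_\omega-[g\infty]_\omega$. In particular,
$$[\gamma x]_\omega-[x]_\omega=[\gamma\infty]_\omega\qquad\text{if }\gamma^*\omega=\omega. \tag{2}$$
The right side is the *period* $\int_{\gamma P}^{P}\omega$, for any $P\in\mathbb H$. By (2), it vanishes if $\gamma$ fixes a cusp.

We need the injectivity of the Eichler–Shimura–Harder map (see [1, 2]):

**(E)** *If $\omega\in\mathcal S$ is $\Gamma(N)$-invariant and $[\gamma\infty]_\omega=0$ for all $\gamma\in\Gamma(N)$, then $\omega=0$.*

Indeed, $H$ is then a bounded harmonic function on $\Gamma(N)\backslash\mathbb H$ whose differential decays rapidly at the cusps. Green's formula gives $\int|dH|^2=0$.

### The forms attached to $f$

Choose representatives $\mathfrak a_1=\mathcal O,\mathfrak a_2,\dots,\mathfrak a_h$ of $\mathrm{Cl}_F$ prime to $\mathfrak l$. By Hida [2, Proposition 3.1, Theorem 6.1, §8], $f$ gives forms $\omega_1,\dots,\omega_h\in\mathcal S$ with the following properties.

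**(H1)** The form $\omega_i$ is invariant under
$$\Gamma_i=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\mathrm{SL}_2(F):\ a,d\in1+\mathfrak N,\ \ b\in\mathfrak a_i,\ \ c\in\mathfrak a_i^{-1}\mathfrak N\right\}.$$

**(H2)** The coefficient of $dt$ in $\omega_i$ is
$$W_i(z,t)=\frac{t}{\mathbf N\mathfrak a_i}\sum_{\alpha\in F^\times}a_f(\alpha\mathfrak a_i\mathfrak d)\,K_0(4\pi|\alpha|t)\,\mathbf e(\operatorname{Tr}\alpha z).$$
Here $K_0$ is the Bessel function, $\operatorname{Tr}z=z+\bar z$, and $a_f$ is supported on integral ideals and has polynomial growth.

**(H3)** There are a number field $K$ and an integer $r\geq1$ such that, for every $i$, the periods of $\omega_i/\Omega_f$ on $\Gamma_i$ lie in $A=\mathcal O_K[1/r]$.

Property (H3) comes from the definition of $\Omega_f$: the cohomology class of $f/\Omega_f$ has coefficients in $A$. In [5], $r=w$.

## 3. Symbols with denominator $q^k$

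**Proposition 1.** *Let $0\neq\omega\in\mathcal S$, let $q\in\mathcal O$ with $|q|>1$, and let $N\ge1$ be an integer. There are $a\in1+N\mathcal O$ and a progression of exponents $k$ on which $[a/q^k]_\omega$ is a non-zero constant.*

*Proof.* Write $[x]=[x]_\omega$. Replacing $N$ by a multiple, assume that $\omega$ is $\Gamma(N)$-invariant and that $6q\mid N$. Then replace $q$ by a power that is idempotent in the finite ring $\mathcal O/N$. Now $q^k\equiv q\pmod N$ for all $k\ge1$, and every $a\equiv1\pmod N$ is prime to $Nq$. For such $a$, and for $c\in\mathcal O$, put
$$S_{a,c}(k)=\Big[\frac a{cq^k}\Big]\qquad(k\ge1).$$

**Step 1. The sequence $S_{a,c}$ has period $\#(\mathcal O/a)^\times$.**

If $k'\equiv k$ modulo this number, then $q^{k'}-q^k$ is divisible by $a$ and by $N$. So $cq^{k'}=cq^k+va$ with $v\in N\mathcal O$. The matrix $\left(\begin{smallmatrix}1&0\\v&1\end{smallmatrix}\right)\in\Gamma(N)$ fixes the cusp $0$ and sends $a/(cq^k)$ to $a/(cq^{k'})$. Step 1 follows from (2).

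By Step 1 with $c=1$, it suffices to find one non-zero value. So suppose, for a contradiction, that
$$[a/q^k]=0\qquad\text{for all }a\in1+N\mathcal O\text{ and }k\ge1. \tag{3}$$

**Step 2. If $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\mathcal O)$ with $a\equiv b\equiv1$ and $c\equiv0\pmod N$, then $S_{a,c}=S_{b,d}$.**

Fix $k\ge1$. As $a$ is prime to $Ncq^k$, there are $u,v\in\mathcal O$ with $av-Nucq^k=1$. Then
$$\gamma=\begin{pmatrix}a&Nu\\cq^k&v\end{pmatrix}\in\Gamma(N),\qquad\gamma^{-1}\begin{pmatrix}b\\dq^k\end{pmatrix}=\begin{pmatrix}b'\\q^k\end{pmatrix},$$
where $b'=vb-Nudq^k\equiv1\pmod N$. By (2) and (3),
$$S_{b,d}(k)=[b'/q^k]+[\gamma\infty]=S_{a,c}(k).$$

**Step 3. Put $D=N(N+2)$. If $a,c$ are coprime with $a\equiv1$ and $c\equiv0\pmod N$, then $S_{a,c}(1+D)=S_{a,c}(1)$.**

We may assume $c\ne0$. Neither side changes if we add a multiple of $Ncq^{1+D}$ to $a$, because $[x]$ is invariant under translation by $N\mathcal O$. By Dirichlet's theorem, we may therefore assume that $a$ is a prime element.

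Put $M=\#(\mathcal O/a)^\times=a\bar a-1$. Factor $M=M_1M_2$ in positive integers, where every prime factor of $M_1$ divides $N$ and $M_2$ is prime to $N$. Then $a$, $NM_1$ and $M_2$ are pairwise coprime, and $M_2$ is prime to $6$. By Dirichlet's theorem again, there is a prime element $b$ with
$$bc\equiv-1\pmod a,\qquad b\equiv1+N\pmod{NM_1},\qquad b\equiv2\pmod{M_2}.$$
The last two congruences also hold for $\bar b$. Hence $M'=\#(\mathcal O/b)^\times=b\bar b-1$ satisfies
$$M'\equiv D\pmod{M_1},\qquad M'\equiv3\pmod{M_2}.$$
It follows that $\gcd(M,M')$ divides $D$.

Put $d=(1+bc)/a$. By Step 2, $S_{a,c}=S_{b,d}$. By Step 1, this sequence has both periods $M$ and $M'$. So it has period $D$.

**Step 4. The contradiction.**

Let $g$ be the map $x\mapsto x/q$, and put $\omega'=(g^{1+D})^*\omega-g^*\omega\in\mathcal S$. By Step 3, the symbol
$$[x]_{\omega'}=[x/q^{1+D}]-[x/q]$$
vanishes for all $x\in\Gamma(N)\infty$. The form $\omega'$ is invariant under $\Gamma(N')$ for some multiple $N'$ of $N$, so (E) gives $\omega'=0$.

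Thus $\omega$, and hence its pointwise norm, is invariant under the isometry $(z,t)\mapsto(q^Dz,|q|^Dt)$. This norm tends to $0$ uniformly in $z$ as $t\to\infty$. Iterating the isometry gives $\omega=0$, a contradiction. ∎

## 4. $L$-values as sums of symbols

This section records the usual Birch formula and its integrality.

Let $R=\bigcup_n\mathfrak l^{-n}$. The inclusion $F\subset\mathbb Q_\ell$ identifies $\mathfrak a_iR/\mathfrak a_i$ with $\mathbb Q_\ell/\mathbb Z_\ell$. By (H1) and (2), the function $x\mapsto[x]_{\omega_i}/\Omega_f$ on $\mathfrak a_iR$ therefore descends to a function
$$\lambda_i:\mathbb Q_\ell/\mathbb Z_\ell\to\mathbb C.$$
By (H2), $W_i(\varepsilon z,t)=W_i(z,t)$ for $\varepsilon\in\mathcal O^\times$. Hence $\lambda_i(\varepsilon y)=\lambda_i(y)$.

**Lemma 2.** *Let $e=\operatorname{ord}_{\mathfrak l}\mathfrak N$, and let $\xi$ have conductor $\mathfrak l^n$ with $n\geq e+2$. Then*
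$$L_f(\xi)=\sum_{i=1}^h\ \sum_{u\in(\mathbb Z/\ell^n)^\times}\xi(\mathfrak a_i\langle u\rangle)\,\lambda_i(u/\ell^n). \tag{4}$$
*Moreover $L_f(\xi)\in A[\xi]$, and $\sigma L_f(\xi)=L_f(\sigma\circ\xi)$ for all $\sigma\in\operatorname{Gal}(\overline{\mathbb Q}/K)$.*

*Proof.* Let $x_{i,u}\in\mathfrak a_iR$ represent $u/\ell^n$. For non-zero $\alpha\in(\mathfrak a_i\mathfrak d)^{-1}$, the number $\operatorname{Tr}(\alpha x_{i,u})$ lies in $\mathbb Z[1/\ell]$ and is congruent to $\alpha u/\ell^n$ modulo $\mathbb Z_\ell$. Since $\xi$ is primitive,
$$\sum_u\xi(\mathfrak a_i\langle u\rangle)\,\mathbf e(\operatorname{Tr}\alpha x_{i,u})=G(\xi)\,\xi(\alpha\mathfrak a_i\mathfrak d),$$
where both sides vanish if $\operatorname{ord}_{\mathfrak l}\alpha>0$. Combine this with (H2) and the formula
$$\int_0^\infty K_0(4\pi|\alpha|t)\,t^{2s-1}dt=\tfrac14\,\Gamma(s)^2(2\pi|\alpha|)^{-2s}.$$
For large $\operatorname{Re}s$ we obtain
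$$\sum_{i,u}\xi(\mathfrak a_i\langle u\rangle)\,\mathbf N\mathfrak a_i^{1-s}\int_0^\infty W_i(x_{i,u},t)\,t^{2s-2}dt=\frac{w\,\mathbf N\mathfrak d^{s}\,\Gamma(s)^2}{4(2\pi)^{2s}}\,G(\xi)L(s,f\otimes\xi).$$
The left side is entire by cuspidality. Setting $s=1$ gives (4).

Next suppose $u\equiv u'\pmod{\ell^{n-1}}$, and write $x=x_{i,u}$ and $x'=x_{i,u'}$. Both have $\mathfrak l$-adic valuation $-n$, and $(x'-x)/(xx')$ has valuation at least $2n-1$. Since $\mathfrak a_i^{-1}\mathfrak N$ is dense in $\ell^e\mathbb Z_\ell$, it contains an element $c\equiv(x'-x)/(xx')\pmod{\ell^{2n}\mathbb Z_\ell}$. The matrix
$$\gamma=\begin{pmatrix}1+cx'&x'-x-cxx'\\c&1-cx\end{pmatrix}$$
has determinant $1$ and sends $x$ to $x'$.

It lies in $\Gamma_i$. Away from $\mathfrak l$, this follows from $x,x'\in\mathfrak a_iR$. At $\mathfrak l$, the numbers $cx$ and $cx'$ have valuation at least $n-1\ge e$, and the upper right entry is integral by the choice of $c$. So (2) and (H3) give
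$$\lambda_i(u'/\ell^n)-\lambda_i(u/\ell^n)\in A.$$

The values $\xi\langle u\rangle$ sum to zero over each class modulo $\ell^{n-1}$. In (4) we may therefore subtract from $\lambda_i(u/\ell^n)$ its value at a fixed member of the class of $u$. The new coefficients lie in $A$ and are the same for all $\xi$ of conductor $\mathfrak l^n$. This proves the remaining assertions. ∎

## 5. Proof of the theorem

Put $L=K(\mu_{\#\Delta})$. By Chebotarev's theorem, the primes $\mathfrak p$ of $L$ satisfying
$$(\mathbf N\mathfrak p)^{\ell-1}\not\equiv1\pmod{\ell^{m+1}} \tag{5}$$
have density at least $1-(\ell-1)/[L(\mu_{\ell^{m+1}}):L]$. Fix $m\geq1$ so large that this exceeds $\rho$.

Let $Y=\mathfrak l^{-m}/\mathcal O=\ell^{-m}\mathbb Z_\ell/\mathbb Z_\ell$. Since $\delta$ is an $\mathfrak l$-adic unit, $\kappa(y)=\mathbf e(-\operatorname{Tr}(y/\delta))$ is a faithful character of the cyclic group $Y$. Write $\tau_y$ for translation by $y$, and define
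$$\theta=\Omega_f^{-1}\sum_{y\in Y}\kappa(y)\,\tau_y^*\omega_1\in\mathcal S.$$
This operation multiplies the term $\alpha=1/\delta$ of (H2) by $\ell^m/\Omega_f$. That term is non-zero because $a_f(\mathcal O)=1$. Hence $\theta\ne0$. Its symbols are
$$[x]_\theta=\sum_{y\in Y}\kappa(y)\,\lambda_1(x+y)\qquad(x\in R). \tag{6}$$

### Choice of the progression

We claim that there are a progression $\mathfrak V\subset\mathfrak V_0$ and non-zero complex numbers $\nu_j$, for $j\in(\mathbb Z/\ell^m)^\times$, with the following property.

> $(*)$ For every $n\in\mathfrak V$ and every $j$, there is $x\in R$ with $\ell^nx\in j+\ell^m\mathbb Z_\ell$ and $[x]_\theta=\nu_j$.

We treat the finitely many $j$ one at a time, passing to a subprogression each time. Let $n_0+d\,\mathbb Z_{\ge0}$ be the current progression. As $R$ is dense in $\mathbb Q_\ell$, there is $x_0\in R$ with $\ell^{n_0}x_0\in j+\ell^m\mathbb Z_\ell$. After replacing $d$ by a multiple, we may assume that $\mathfrak l^d=(q)$ with $q/\ell^d\in1+\ell^m\mathbb Z_\ell$.

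Apply Proposition 1, with $N=\ell^m$, to the pullback of $\theta$ by $x\mapsto x_0x$. It gives $a\in1+\ell^m\mathcal O$ and a progression of $k$ on which $[x_0a/q^k]_\theta$ is a non-zero constant $\nu_j$. For these $k$, the element $x=x_0a/q^k$ satisfies $(*)$ for this $j$ and $n=n_0+dk$. This proves the claim.

Discarding initial terms, we assume that every $n\in\mathfrak V$ satisfies $n\ge\max(2m,e+2)$.

### Fourier inversion

Let $n\in\mathfrak V$ and $\phi\in X_n$. Since $n\ge2m$, the map $y\mapsto\phi\langle1+\ell^ny\rangle$ is a faithful character of $Y$. So it equals $y\mapsto\kappa(jy)$ for a unique $j\in(\mathbb Z/\ell^m)^\times$. Take $x$ as in $(*)$ for this $j$, and put $u_0=\ell^nx\in\mathbb Z_\ell^\times$.

For each character $\eta$ of $C_{n-m}$, the product $\phi\eta$ has conductor $\mathfrak l^n$. Multiply formula (4) for $\phi\eta$ by $(\phi\eta)\langle u_0\rangle^{-1}$ and sum over $\eta$. By orthogonality, only those terms survive for which $\mathfrak a_i\langle u/u_0\rangle$ is trivial in $C_{n-m}$. By (1), these are the terms with
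$$i=1,\qquad u=\varepsilon u_0(1+\ell^ny),$$
where $\varepsilon\in\mathcal O^\times$ and $y\in Y$ are uniquely determined. For such a term,
$$\phi\langle u/u_0\rangle=\kappa(u_0y),\qquad\lambda_1(u/\ell^n)=\lambda_1(x+u_0y).$$
Using (6), we obtain
$$\sum_{\eta\in\widehat{C}_{n-m}}(\phi\eta)\langle u_0\rangle^{-1}L_f(\phi\eta)=w\,\#C_{n-m}\,[x]_\theta=h(\ell-1)\ell^{n-m-1}\,\nu_j. \tag{7}$$

### Choice of the primes

Replacing $\phi$ by its powers with exponent prime to $\ell$ produces every $j$. So (7) and Lemma 2 show that all the $\nu_j$ are algebraic.

Let $\mathcal P$ be the set of primes $\mathfrak p$ of $L$ that satisfy (5) and for which $rh\ell(\ell-1)$ and all the $\nu_j$ are units at every prime above $\mathfrak p$. The second condition removes only finitely many primes. So $\mathcal P$ has density greater than $\rho$. It does not depend on $n$ or $\phi$.

### Conclusion

Let $\mathfrak P$ lie above $\mathfrak p\in\mathcal P$, let $n\in\mathfrak V$, and let $\phi\in X_n$. By Lemma 2, $L_f(\xi)$ is algebraic and $\mathfrak P$-integral for every $\xi$ of conductor $\mathfrak l^n$. The right side of (7) is a $\mathfrak P$-unit. Hence $L_f(\phi\eta)$ is a $\mathfrak P$-unit for some $\eta\in\widehat C_{n-m}$.

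The character $\phi^{\ell^m}$ generates the $\ell$-part of $\widehat C_{n-m}$. Therefore
$$\phi\eta=\phi^{k}\psi\qquad\text{with }k\equiv1\pmod{\ell^m}\text{ and }\psi\in\widehat\Delta.$$

By (5), the powers of $(\mathbf N\mathfrak p)^{\ell-1}$ modulo $\ell^n$ include every class congruent to $1$ modulo $\ell^m$. So some power $\sigma$ of a Frobenius element at $\mathfrak P$ in $\operatorname{Gal}(\overline{\mathbb Q}/L)$ acts on $\mu_{\ell^n}$ by $\zeta\mapsto\zeta^k$. This $\sigma$ preserves $\mathfrak P$ and fixes the values of $\psi$. By Lemma 2,
$$\sigma L_f(\phi\psi)=L_f(\phi^k\psi)=L_f(\phi\eta).$$
Hence $L_f(\phi\psi)$ is a $\mathfrak P$-unit. ∎
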